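# Short proofs of two separation theorems for defective choosability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Xu and Zhu proved that for all $d\ge0$ and $\ell\ge k\ge3$, some graph is $d$-defective $k$-choosable with a palette of $\ell$ colours but not with a palette of $\ell+1$ colours. They also proved that some planar graph is 1-defective 3-choosable but not 4-choosable. We give short, self-contained proofs of both theorems, using only greedy colouring and the pigeonhole principle.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$, with $[0]=\emptyset$. A colouring is *$d$-defective* if every vertex has at most $d$ neighbours of its own colour, so 0-defective means proper. A *$(k,p)$-assignment* $L$ gives each vertex $v$ a list $L(v)$ of $k$ colours, with at most $p$ colours in all the lists together. A graph is *$(k,d,p)$-choosable* if it has a $d$-defective colouring from the lists of every $(k,p)$-assignment. It is *$d$-defective $k$-choosable* if this holds for every $p$; when $d=0$ we say *$k$-choosable*. Allowing lists of more than $k$ colours changes nothing, since lists can be shrunk.

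We prove the two main theorems of Ma, Xu and Zhu [7], which answer questions of Kang [4] and of Wang and Xu [8], respectively.

**Theorem 1.** *For all integers $d\ge0$ and $\ell\ge k\ge3$, there is a graph that is $(k,d,\ell)$-choosable but not $(k,d,\ell+1)$-choosable.*

**Theorem 2.** *There is a planar graph that is 1-defective 3-choosable but not 4-choosable.*

(The displayed statement of the planar theorem in [7] omits "not". Theorem 2 is what the abstract of [7] states and what is proved there.)

### Previous proofs

Král' and Sgall [5] proved Theorem 1 for $d=0$. Bonamy and Kang [1] gave simple $(k,0,\ell)$-choosable graphs of large choice number, but only when $\ell$ is small in terms of $k$. The only proofs of the full theorems that I know are those in [7].

For Theorem 1, that proof carries the defect through every layer of a construction generalising the one in [5]. It uses two results of Hendrey and Wood, three auxiliary lemmas and a precolouring-extension lemma. The last needs three different gadgets, depending on $k$ and $\ell$, with three properties to check for each. The final argument has a further case distinction and a recolouring step.

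For Theorem 2, the proof in [7] uses two lemmas and a corollary, containing four colouring procedures for a gadget of Gutner [3].

### What is new

The proof of Theorem 1 below consists of two short, independent lemmas.

- **The defect is removed in one step.** Attaching a clique to every vertex turns $(k,0,p)$-choosability into $(k,d,p)$-choosability, for all $p$ at once (Lemma 3). The rest of the proof concerns only proper colourings.
- **One gadget serves for all $k$ and $\ell$.** It is enough to join the gadget for $k=3$ to $k-3$ vertices of a base clique (Lemma 4). There is no case analysis, and the theorem of Král' and Sgall is proved rather than quoted.

For Theorem 2, a single greedy rule replaces the four procedures. The example has 86 vertices, compared with 114 in [7].

Several ingredients are borrowed. Using up the defect of a vertex with an attached gadget is a standard device in hardness reductions (cf. [2]), and [7] attaches cliques to an odd cycle inside its gadgets. The pigeonhole idea and the gadget in Lemma 4 come from the case $k=3$, $d=0$ of the construction of [5, 7]. The greedy order in that lemma is the one in Lovász's proof of Brooks' theorem [6]. The planar graph and the proof that it is not 4-choosable are Gutner's [3]. No result from these papers is assumed.

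## 2. Proof of Theorem 1

Fix $d\ge0$ and $\ell\ge k\ge3$. Given a graph $G$, form $G^+$ by adding, for each vertex $v$ of $G$, a set of $k(d+1)-1$ new vertices that form a clique $Q_v$ together with $v$.

**Lemma 3.** *For every $p$, the graph $G^+$ is $(k,d,p)$-choosable if and only if $G$ is $(k,0,p)$-choosable.*

*Proof.* Suppose that $G$ is $(k,0,p)$-choosable, and take a $(k,p)$-assignment of $G^+$. Colour $G$ properly from its lists, and then colour the new vertices one at a time. When we reach a vertex of $Q_v$, fewer than $k(d+1)$ vertices of $Q_v$ are coloured. So some colour in its list has been used at most $d$ times on $Q_v$, and we give it that colour. In the end each colour appears at most $d+1$ times on each $Q_v$, and no edge of $G$ is monochromatic. The colouring is therefore $d$-defective.

Conversely, suppose that $G^+$ is $(k,d,p)$-choosable, and let $L$ be a $(k,p)$-assignment of $G$. Give every vertex of $Q_v$ the list $L(v)$, and take a $d$-defective colouring of $G^+$ from these lists. Each of the $k$ colours of $L(v)$ appears at most $d+1$ times on the clique $Q_v$. Since $|Q_v|=k(d+1)$, each appears exactly $d+1$ times. Thus $v$ has $d$ neighbours of its own colour in $Q_v$, and hence none in $G$. The colouring is therefore proper on $G$. ∎

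**Lemma 4.** *There is a graph $G$ that is $(k,0,\ell)$-choosable but not $(k,0,\ell+1)$-choosable.*

*Proof.* Let $U=\{u_k,u_{k+1},\dots,u_{\ell+1}\}$ be an independent set of $\ell-k+2\ge2$ vertices. Let $S$ be an odd cycle of length at least $\binom{|U|}{2}$, together with one pendant vertex, called a *leaf*, at each cycle vertex. Join each leaf to two vertices of $U$, in such a way that every pair of vertices of $U$ is used at least once. Call the resulting graph the *gadget*. Every vertex of $S$ has degree 3 in the gadget.

To build $G$, start with a clique $K$ on $k$ vertices. For every pair of sets $A\subset B\subset K$ with $|A|=k-3$ and $|B|=k-1$, add a new copy of the gadget. Join all of its $S$ to all of $A$, and all of its $U$ to all of $B$. Every vertex in a copy of $S$ now has degree $k$.

*$G$ is $(k,0,\ell)$-choosable.* Given a $(k,\ell)$-assignment, colour $K$ properly by the greedy algorithm. We extend this colouring to each copy of the gadget separately.

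Give each vertex of $U$ a colour from its list other than the $k-1$ distinct colours on $B$. At most $\ell-k+1<|U|$ colours can appear on $U$, so two vertices of $U$ get the same colour. Let $w$ be a leaf adjacent to both.

Now colour the connected graph $S$ greedily, in order of non-increasing distance from $w$ in $S$. Each vertex other than $w$ still has an uncoloured neighbour when its turn comes, and $w$ has two neighbours of the same colour. So each vertex sees at most $k-1$ colours on its $k$ neighbours, and can be coloured from its list.

*$G$ is not $(k,0,\ell+1)$-choosable.* Assign the following $k$-subsets of $[\ell+1]$ as lists.

| vertex | list |
|---|---|
| a vertex of $K$ or of a cycle | $[k]$ |
| $u_i$ | $[k-1]\cup\{i\}$ |
| a leaf adjacent to $u_i$ and $u_j$ | $[k-2]\cup\{i,j\}$ |

A proper colouring from these lists uses each colour of $[k]$ exactly once on $K$. Consider the copy of the gadget for which $A$ has the colours $[k-3]$ and $B$ has the colours $[k-1]$. In this copy each $u_i$ must get colour $i$, and so every leaf must get colour $k-2$. Only the colours $k-1$ and $k$ remain for the odd cycle, a contradiction. ∎

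*Proof of Theorem 1.* Take $G$ from Lemma 4. By Lemma 3 with $p=\ell$ and with $p=\ell+1$, the graph $G^+$ is $(k,d,\ell)$-choosable but not $(k,d,\ell+1)$-choosable. ∎

**Remark.** The graph $G$ contains $3\binom k3$ gadgets. With the shortest permitted cycle, $G^+$ therefore has $O((d+1)k^4\ell^2)$ vertices. The construction in [7] contains $k\binom{(k-1)(d+1)}{k-1}$ gadgets, which is exponential in $k$ when $d\ge1$.

## 3. Proof of Theorem 2

Let $T$ consist of a path $uzv$ and two triangles $x_iu_iv_i$ ($i=1,2$), where

- $x_i$ is joined to $u$ and $v$;
- $u_i$ is joined to $u$ and $z$;
- $v_i$ is joined to $v$ and $z$.

Place $u,z,v$ at $(0,3),(0,0),(0,-3)$, and place $x_i,u_i,v_i$ at $(\pm3,0),(\pm1,1),(\pm1,-1)$, with one sign for each $i$. This gives a plane straight-line drawing with $u$ and $v$ on the outer face.

Let $H$ consist of twelve copies of $T$ that share only $u$ and $v$, together with the edge $uv$. The copies can be drawn side by side, so $H$ is planar. It has 86 vertices.

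**$H$ is not 4-choosable.** Give $u$ and $v$ the list $[4]$. Index the copies by the twelve ordered pairs $(\alpha,\beta)$ of distinct elements of $[4]$. In copy $(\alpha,\beta)$, set
$$
\begin{aligned}
L(z)&=\{\alpha,\beta,5,6\}, & L(x_i)&=\{\alpha,\beta,7,8\},\\
L(u_i)&=\{\alpha,4+i,7,8\}, & L(v_i)&=\{\beta,4+i,7,8\}.
\end{aligned}
$$
Suppose that a proper colouring from these lists gives $u$ and $v$ the colours $\alpha$ and $\beta$. In copy $(\alpha,\beta)$, the vertex $z$ has colour $4+i$ for some $i\in\{1,2\}$. Only the colours 7 and 8 remain for the triangle $x_iu_iv_i$, a contradiction.

**$H$ is 1-defective 3-choosable.** Let $L$ assign lists of size 3. We need a colouring whose monochromatic edges form a matching. For $\alpha\in L(u)$ and $\beta\in L(v)$, call a copy of $T$ *tight* if $\alpha\ne\beta$ and $\{\alpha,\beta\}\subseteq L(x_2)$ in that copy.

We can choose $\alpha$ and $\beta$ so that at most two copies are tight. If $L(u)$ and $L(v)$ intersect, take $\alpha=\beta$. Otherwise each copy is tight for
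$$|L(x_2)\cap L(u)|\cdot|L(x_2)\cap L(v)|\le2$$
of the nine pairs $(\alpha,\beta)$. Since $12\cdot2<9\cdot3$, some pair has at most two tight copies.

Colour $u$ with $\alpha$ and $v$ with $\beta$. In each copy, colour the other vertices from their lists in the following order, from left to right.

| vertex | $z$ | $x_1$ | $u_1$ | $v_1$ | $u_2$ | $v_2$ | $x_2$ |
|---|---|---|---|---|---|---|---|
| avoids the colours of | $u,v$ | $u,v$ | $u,x_1$ | $v,z$ | $u,z$ | $v,z$ | $v,v_2$ |

If the copy is not tight, then $L(x_2)$ has at least two colours outside $\{\alpha,\beta\}$, and we let $x_2$ avoid the colour of $u$ as well.

The table ensures that 14 of the 20 edges of the copy are not monochromatic. The other six form two disjoint paths,
$$z\,u_1\,v_1\,x_1\qquad\text{and}\qquad u\,x_2\,u_2\,v_2.$$
By the table, vertices two steps apart on either path have different colours. So the monochromatic edges of the copy form a matching. This matching misses $v$, and it also misses $u$ if the copy is not tight.

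If there are two tight copies, colour one of them by the mirror-image rule, exchanging $u$ with $v$ and $u_i$ with $v_i$. Its matching then misses $u$ instead of $v$. Hence the union of the twelve matchings is a matching.

Finally, the edge $uv$ is monochromatic only if $\alpha=\beta$. In that case no copy is tight, so no other monochromatic edge meets $u$ or $v$. The colouring is therefore 1-defective. ∎
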